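\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mtr}{\textsc{mtr}}

\title{Short proofs in time-inconsistent planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A time-inconsistent agent discounts all future costs by a factor $\beta$, and may therefore pay far more than necessary to reach a goal. Tang, Teng, Wang, Xiao and Xu determined the worst case: if the task graph has no $k$-fan minor, the agent pays at most $\beta^{2-k}$ times the optimum, and this is tight. We give a short, self-contained proof of their theorem. We run a random walk along the agent's path. Its expected payment is at most the optimal cost, and it pays for each edge of the path with probability at least $\beta^{k-2}$. As a separate result, we give a short proof that all three of their versions of the reward placement problem are NP-hard.
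\end{abstract}

\section{Introduction}

Behavioral economists have long studied people who make a plan and then depart from it although nothing has changed. Two familiar forms of this behavior are \emph{procrastination}, where a task is put off at growing expense, and \emph{abandonment}, where a project is dropped after part of its cost has been paid. In Akerlof's example~\cite{akerlof}, a parcel stays unsent for months because mailing it tomorrow always looks better than mailing it today. A standard explanation is that present costs weigh more than future ones~\cite{akerlof,laibson}.

\subsection{The planning model}

Kleinberg and Oren~\cite{KO} turned this explanation into a path-finding problem. The nodes of a directed acyclic graph are the stages of a project, and the edges are tasks with costs. The agent evaluates a route to the goal by counting its first edge in full and its other edges at a fraction $\beta$ of their cost. It takes one step along the route that looks best, and then plans again. Akerlof's example becomes a \emph{fan}: a path of successive days, each joined to the goal by an edge.

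\subsection{Earlier results and our contributions}

Tang, Teng, Wang, Xiao and Xu~\cite{TTWXX} answered three questions from~\cite{KO}. The theorems below are theirs, and our contribution is the proofs. Comparisons refer to the arXiv version of their paper.

\begin{enumerate}
\item Cost ratio. Kleinberg and Oren showed that the agent can overpay by an exponential factor only if the graph has a large fan minor. Tang et al.\ found the exact bound, $\beta^{2-k}$ when the $k$-fan is excluded. This theorem is our main subject. Their proof, the only one we know, expands a local inequality repeatedly. It distinguishes three positions at which an optimal path can rejoin the agent's path, tracks two coupled sequences of coefficients, and bounds them by further inductions.

We keep their local inequality and their idea of counting the optimal paths that bypass a node. The fan is built as in~\cite{KO,TTWXX}. The new step is to read the coefficients as the visiting probabilities of a random walk. They can then be bounded without being computed, and the cases, recurrences and inductions all disappear (Section~\ref{sec:ratio}).

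\item Intermediate rewards. Tang et al.\ showed by a reduction from \textsc{3-Sat} that it is NP-hard to minimize the total reward needed to bring the agent to the goal. Albers and Kraft~\cite{AK} used \textsc{Set Packing} for a different variant, in which only collected rewards are charged. We give a shorter reduction, from \textsc{Hitting Set}, for all three versions in~\cite{TTWXX} (Section~\ref{sec:reward}). It is independent of Section~\ref{sec:ratio}.
\end{enumerate}

The remaining result of~\cite{TTWXX} is the NP-hardness of motivating the agent by deleting nodes and edges. Alternative reductions for it appear in~\cite{AK,FS}, and we do not revisit it.

\section{Formal description of the model}

A \emph{task graph} is a finite directed acyclic graph $G$ with a start $s$, a target $t\neq s$, and edge costs $c(u,v)\ge 0$. As in~\cite{KO}, nodes that cannot reach $t$ are discarded. We write $c(P)$ for the total cost of a path $P$, and $d(v)$ for the least cost of a path from $v$ to $t$. Fix $\beta\in[0,1]$. From a node $u\ne t$, the agent moves to an out-neighbor $v$ minimizing
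\[
c(u,v)+\beta d(v),
\]
with ties broken arbitrarily. If $P$ is the resulting path from $s$ to $t$, the \emph{cost ratio} is $c(P)/d(s)$.

The \emph{skeleton} $\sigma(G)$ is $G$ with the directions ignored. The \emph{$k$-fan} $\F_k$ consists of a path on $k$ nodes and one further node adjacent to all of them. Thus $\sigma(G)$ has an \emph{$\F_k$-minor} if it has disjoint connected node sets $U_1,\dots,U_k,W$ such that an edge joins $U_a$ to $U_{a+1}$ for every $a<k$, and an edge joins $U_a$ to $W$ for every $a\le k$.

\section{Maximum cost ratio}\label{sec:ratio}

\begin{theorem}[Tang et al.~\cite{TTWXX}]\label{thm:ratio}
Let $k\ge2$, and suppose that $\sigma(G)$ has no $\F_k$-minor. Then every path $P$ that the agent can take satisfies
\[
\beta^{k-2}\,c(P)\le d(s),
\]
where $0^0=1$. For $\beta>0$ the cost ratio is therefore at most $\beta^{2-k}$, and this value is attained on a task graph with skeleton $\F_{k-1}$.
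\end{theorem}

\subsection{Proof sketch}

Imagine a walker on $P$ who, at every node it visits, pays for the next edge of $P$. With probability $\beta$ it then takes that edge. Otherwise it jumps, free of charge, to the node where an optimal path rejoins $P$. The agent's decision rule implies that the walker pays at most $d(s)$ in expectation. The walker can miss a node only by jumping over it, and $k-1$ possible jumps over a single node would give an $\F_k$-minor. Hence every edge of $P$ is paid for with probability at least $\beta^{k-2}$.

\subsection{Formal proof}

\begin{proof}[Proof of the upper bound]
Write $P=p_0p_1\cdots p_m$, $c_i=c(p_i,p_{i+1})$ and $d_i=d(p_i)$. For each $i<m$, fix a min-cost path $Q_i$ from $p_i$ to $t$, and let $p_{w(i)}$ be its first node after $p_i$ that lies on $P$. This node exists because $t$ lies on $P$, and $w(i)>i$ because $G$ is acyclic. The jumps over $i$ are recorded by the set
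\[
A_i=\{j: j<i<w(j)\}.
\]

\emph{Step 1: one decision.} Let $v$ be the second node of $Q_i$. The agent finds $p_{i+1}$ at least as attractive as $v$. Also $d(v)\ge d_{w(i)}$, since a min-cost path from $v$ passes through $p_{w(i)}$. Therefore
\begin{equation}\label{eq:local}
d_i=\bigl[c(p_i,v)+\beta d(v)\bigr]+(1-\beta)d(v)\;\ge\; c_i+\beta d_{i+1}+(1-\beta)d_{w(i)}.
\end{equation}

\emph{Step 2: the walk.} For each $i<m$, toss an independent coin that shows heads with probability $\beta$. Put $N(i)=i+1$ on heads and $N(i)=w(i)$ on tails. The walk $0,N(0),N(N(0)),\dots$ increases until it stops at $m$. Let $\pi_i$ be the probability that it visits $i$. Since $d_m=0$, in every outcome $d_0$ is the telescoping sum of $d_i-d_{N(i)}$ over the visited indices $i<m$. Whether $i$ is visited depends only on the coins before $i$, so this event is independent of $N(i)$. Taking expectations and using \eqref{eq:local},
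\begin{equation}\label{eq:walk}
d(s)=\sum_{i<m}\pi_i\bigl(d_i-\beta d_{i+1}-(1-\beta)d_{w(i)}\bigr)\;\ge\;\sum_{i<m}\pi_ic_i.
\end{equation}
If all the coins in $A_i$ show heads, the walk cannot jump over $i$. Hence $\pi_i\ge\beta^{|A_i|}$.

\emph{Step 3: the fan.} Fix $i<m$, and let $W$ be the component containing $t$ in the graph $\sigma(G)-\{p_0,\dots,p_i\}$. It contains $p_{i+1},\dots,p_m$, so $p_i$ has a neighbor in $W$. So does $p_j$ for every $j\in A_i$, because $Q_j$ leads from $p_j$ to $p_{w(j)}\in W$ with no node of $P$ in between. Thus at least $|A_i|+1$ nodes of the path $p_0\cdots p_i$ have neighbors in $W$. If there were $k$ such nodes, we could cut this path into $k$ consecutive segments that each contain one of them. These segments and $W$ would form an $\F_k$-minor. Hence $|A_i|\le k-2$.

It follows that $\pi_i\ge\beta^{k-2}$ for every $i<m$, and \eqref{eq:walk} gives $d(s)\ge\beta^{k-2}c(P)$.
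\end{proof}

\subsection{Tightness of the bound}

We use the weighted fan of~\cite{KO}, as do Tang et al. Let $\beta>0$, and take nodes $s=v_0,v_1,\dots,v_{k-2}$ and $t$, with edges $(v_i,v_{i+1})$ of cost $0$ and edges $(v_i,t)$ of cost $\beta^{-i}$. The skeleton is $\F_{k-1}$, which has too few nodes for an $\F_k$-minor. We have $d(v_i)=\beta^{-i}$, so at $v_i$ with $i<k-2$ the agent values both options at $\beta^{-i}$. It may therefore go on to $v_{k-2}$ and pay $\beta^{2-k}$, while $d(s)=1$. This completes the proof of Theorem~\ref{thm:ratio}.

Ties are needed only for exact equality. If $1\le\mu<1/\beta$ and $(v_i,t)$ costs $\mu^i$, then every choice is strict and the ratio is $\mu^{k-2}$.

\section{Hardness of placing intermediate rewards}\label{sec:reward}

\subsection{Problem statement}

Fix $0<\beta<1$ and put $b=1/\beta$. Each node $v$ now carries a reward $r(v)$. A \emph{plan} at $u$ is a path $Q$ from $u$ to $t$. If its first edge is $e_1$, its \emph{value} is its perceived net cost divided by $\beta$, namely
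\[
b\,c(e_1)+\sum_{e\in Q,\ e\ne e_1}c(e)-\sum_{v\in Q,\ v\ne u}r(v).
\]
The agent abandons if every plan has positive value. Otherwise it takes the first edge of a plan of least value.

\begin{definition}[\cite{TTWXX}]
Given a task graph and a budget $R$, the problem $\mtr_\beta$ asks whether some rewards with $\sum_v|r(v)|\le R$ bring the agent to $t$. In version I the rewards are non-negative. In version II they are non-negative and vanish off the agent's path. In version III they are arbitrary real numbers.
\end{definition}

\begin{theorem}[Tang et al.~\cite{TTWXX}]\label{thm:mtr}
For every $0<\beta<1$, all three versions of $\mtr_\beta$ are NP-hard.
\end{theorem}

As in~\cite{TTWXX}, the costs in the reduction are rational functions of $\beta$, so in the bit model $\beta$ is understood to be rational. The proof works for every way of breaking ties.

\subsection{Graph construction}

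We reduce from \textsc{Hitting Set}, which is NP-complete~\cite{karp}: given nonempty sets $S_1,\dots,S_m\subseteq\{1,\dots,n\}$ and an integer $\ell\ge1$, is there a set of at most $\ell$ elements that meets every $S_j$?

A main path with shortcuts that the agent plans to use but never takes appears in~\cite{TTWXX,AK}, and traps that test for a reward appear in~\cite{TTWXX}. We replace the variable and clause gadgets of~\cite{TTWXX} by one node for each element and two for each set. Let
\[
h=\frac{3}{1-\beta},\qquad g=\frac{h}{1-\beta},\qquad \delta=\frac1{\ell+1/2},\qquad K=bg,\qquad R=K+1.
\]
Then $K=bh+g=3b+h+g$. The graph has the following parts.
\begin{enumerate}
\item The \emph{main path} $s=q_0,q_1,\dots,q_{m+1},x_1,\dots,x_n$. Its edge $(q_{m+1},x_1)$ costs $h$, and its other edges cost $2$.
\item An \emph{exit} $(x_i,t)$ of cost $g$, for $1\le i\le n$.
\item A \emph{shortcut} $(q_j,x_i)$ of cost $h+1$, for $1\le j\le m$ and $i\in S_j$.
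\item A \emph{trap} $z_j$, for $1\le j\le m$, with an edge $(q_{j-1},z_j)$ of cost $2$ and an edge $(z_j,t)$ of cost $h+g+1-\delta$.
\end{enumerate}
The graph is acyclic and can be built in polynomial time.

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:mtr}]
For any rewards within the budget, a plan starting with a shortcut has value at least $b(h+1)+g-R=b-1>0$. The only plan at a trap has value at least $b(h+g)-R=bh-1>0$. So the agent never takes a shortcut, and it abandons if it enters a trap.

\emph{From a hitting set to rewards.} Let $C$ be a hitting set with $|C|\le\ell$. Put $r(t)=K$, put $r(x_i)=1/\ell$ for $i\in C$, and place no other rewards. The total is at most $R$. We follow the agent.
\begin{itemize}
\item At $q_{j-1}$ with $1\le j\le m$, pick $i\in C\cap S_j$. The plan $q_{j-1}q_jx_it$ has value $1-b-1/\ell<0$. The plan through $z_j$ has the larger value $1-b-\delta$. So the agent moves to $q_j$.
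\item At $q_m$ and at $q_{m+1}$, the plans that follow the main path to $x_1$ and then exit have values at most $-b$ and $0$, respectively. So the agent reaches $x_1$.
\item At $x_i$ the exit has value $0$. For $i<n$, the plan $x_ix_{i+1}t$ has value at most $2b+g-K<0$. So the agent goes on to $x_n$ and then exits.
\end{itemize}
The agent reaches $t$ and collects every reward, so these rewards are admissible in all three versions.

\emph{From rewards to a hitting set.} Suppose that some real rewards within the budget bring the agent to $t$. Its last edge costs at least $g$, so $r(t)\ge bg=K$. Hence
\begin{equation}\label{eq:budget}
\sum_{v\ne t}|r(v)|\le1.
\end{equation}

Fix $1\le j\le m$. Since the agent uses no shortcut or trap, it moves from $q_{j-1}$ to $q_j$, following a plan $Q$ whose value is at most that of $q_{j-1}z_jt$. Both plans start with an edge of cost $2$, and by \eqref{eq:budget} their total rewards differ by at most $1$. So the part of $Q$ from $q_j$ onward costs at most $c(z_j,t)+1<h+g+2$.

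Every path from $q_j$ to $t$ either contains the edge leaving a trap, or contains an edge of cost at least $h$ into some $x_i$ together with an exit. These edges account for a cost of at least $h+g$. The part of $Q$ from $q_j$ onward therefore has no edge of cost $2$, and so $Q=q_{j-1}q_jx_it$ for some $i=i(j)\in S_j$. Comparing the two values gives
\begin{equation}\label{eq:test}
r(x_{i(j)})+r(q_j)-r(z_j)\ge\delta.
\end{equation}

The set $C=\{i(1),\dots,i(m)\}$ meets every $S_j$. For each $i\in C$, choose one $j$ with $i(j)=i$. The chosen inequalities \eqref{eq:test} involve pairwise disjoint triples of nodes, so adding them and using \eqref{eq:budget} gives $\delta|C|\le1$. Thus $|C|\le\ell+1/2$, that is, $|C|\le\ell$.
\end{proof}

\section{Conclusion and further work}

The tight bound on the cost ratio follows from the fact that a random walk reaches a node whenever it declines all the jumps over that node. The excluded minor serves only to count those jumps. The argument also applies when the bias changes along the way, as in~\cite{GILP}. If the agent uses $\beta_j\in[0,1]$ at $p_j$, then giving coin $j$ heads probability $\beta_j$ shows that, in every task graph,
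\[
d(s)\ge\sum_{i<m}c_i\prod_{j\in A_i}\beta_j .
\]
It would be interesting to know whether a similar walk gives sharp bounds for agents with other forms of discounting.

\end{document}
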